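# The energy-momentum tensor of the glasma: exact colour averages and the convergence of the proper time expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy-momentum tensor of the glasma has been calculated to eighth order in the proper time τ using the Glasma Graph approximation, and the reliability of the series has been judged by comparing successive orders. We remove this approximation for homogeneous McLerran-Venugopalan nuclei and any number of colours $N_c$. We obtain the complete tensor through order τ⁴, and a one-dimensional integral that is exact to all orders in τ through third order in the colour charge densities. The published nonlinear coefficient at order τ² is twice the exact one.

We then prove a remainder bound that holds at every order. The series is asymptotic to the true averaged tensor, and at $N_c=\infty$ it has a non-zero radius of convergence. At finite $N_c$ the root mean square of its coefficients grows factorially, and for every τ > 0 the unaveraged series diverges with positive probability.

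## I. Introduction

The matter present just after a relativistic heavy-ion collision is described in the Colour Glass Condensate (CGC) effective theory by a classical gluon field, the glasma [1, 2]. Its energy-momentum tensor supplies the initial condition for all later stages of the collision.

The main analytic approach to this tensor is the near field expansion in powers of the proper time [3, 4]. Carrington, Czajka and Mrówczyński carried it to sixth order [5], and it was later extended to eighth order [6]. Padé approximants and other extrapolations have since been used to reach somewhat later times [7]. These calculations use the Glasma Graph approximation, in which the pre-collision potentials are treated as Gaussian variables. In the McLerran-Venugopalan (MV) model only the colour charges are Gaussian. The difference has been studied for correlators of the tensor at τ = 0 [8].

Results to all orders in τ exist when the nonlinear evolution after the collision is dropped. They include the resummations of Refs. [9–11] and the recent closed forms of Robicheaux and Fries [12]. The neglected terms start at third order in the charge densities.

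Two questions are therefore open. The first is how far the published coefficients are from those of the MV model. The second is what the series represents, since its radius of convergence has only been estimated from the behaviour of a few orders. We answer the first through order τ⁴, and to all orders in τ for every term that is linear in one of the two charge densities. For the second we prove upper and lower bounds that hold at all orders.

Section II defines the model and section III describes the averaging method. Section IV contains the results, and section V says what remains open. The longer calculations and the proofs are in three appendices.

## II. The CGC effective theory

We write $N=N_c$ and $d=N^2-1$, and absorb the coupling $g$ into the potentials. Colour matrices are anti-Hermitian, with $[T_a,T_b]=f_{abc}T_c$ and $X\cdot Y=-2\,{\rm tr}\,XY$. We use $D_i=\partial_i+[A_i,\cdot\,]$ and $\Delta=D_iD_i$.

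In the gauge $A_\tau=0$ we put $A_\eta=\tau^2\psi/2$ and $s=\tau^2/4$, and a prime denotes $\partial_s$. The boost invariant Yang-Mills equations are

$$(sA_i')'=-\epsilon_{ij}D_jB-s[\psi,D_i\psi],\qquad (s\psi)''=\Delta\psi . \tag{1}$$

The longitudinal fields are $B=\partial_1A_2-\partial_2A_1+[A_1,A_2]$ and $E=(s\psi)'$. If $a_i$ and $b_i$ are the pure gauge potentials of the two nuclei, then at τ = 0 [2]

$$A_i=a_i+b_i,\qquad \psi=E=[a_i,b_i],\qquad B=\epsilon_{ij}[a_i,b_j]. \tag{2}$$

The overall sign of ψ plays no role. The Gauss law holds because $D_i(sA_i')+[s\psi,E]$ is conserved and vanishes at $s=0$.

The energy density of a single event is

$$g^2e=\tfrac12(E^2+B^2)+\tfrac s2\big(A_i'^2+(D_i\psi)^2\big), \tag{3}$$

and equation (1) gives

$$g^2e'=-\tfrac12\big(A_i'^2+(D_i\psi)^2\big)+\partial_i\big(E\cdot D_i\psi+\epsilon_{ij}B\cdot A_j'\big). \tag{4}$$

We write the expansion as $e\sim\sum_n e_{2n}\tau^{2n}$, and define $\mathcal E=\langle e\rangle$ and $\mathcal E_{2n}=\langle e_{2n}\rangle$. For homogeneous nuclei the averaged tensor is diagonal in the local rest frame. Conservation and tracelessness give

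$$p_L=-\frac{d(\tau\mathcal E)}{d\tau},\qquad p_T=\frac{\mathcal E-p_L}{2}. \tag{5}$$

The tensor at any rapidity follows by a boost, so it is enough to find $\mathcal E$.

The first nucleus has $a_i=V^{-1}\partial_iV$, where $V$ is the Wilson line across the nucleus. If $t\in[0,1]$ is the fraction of the nucleus that has been crossed, the MV model is the Stratonovich equation

$$dV=V\circ dW,\qquad \langle W_a(t,x)W_b(t',y)\rangle=\delta_{ab}\min(t,t')\,C_1(x-y), \tag{6}$$

with Gaussian $W$ and $V=1$ at $t=0$. Reversing the order of the layers does not change the distribution. We use the regulators of Ref. [5] and define

$$C_1(r)=g^4\mu_1\!\int_{|k|<\Lambda}\!\frac{d^2k}{(2\pi)^2}\frac{e^{ik\cdot r}}{(k^2+m^2)^2},\qquad u_j=\frac{Ng^4\mu_1}{4\pi}\int_0^{\Lambda^2}\!\frac{y^j\,dy}{(y+m^2)^2}. \tag{7}$$

The second nucleus is independent of the first. Its corresponding quantities are $\widetilde W$, $\mu_2$, $C_2$ and $v_j$. We also define $\mathcal N=d/(2g^2N)$.

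The data (2) are analytic, and Appendix B constructs the solution near τ = 0. To continue it we use the global existence theorem of Refs. [13, 14]. It states that, for a compact gauge group, smooth Yang-Mills data satisfying the Gauss law on a Cauchy surface of a globally hyperbolic four-dimensional spacetime have a global smooth evolution. We apply it in the forward light-cone, on a spacelike surface close to τ = 0. This defines $\mathcal E(\tau)$ for all τ without reference to the series.

## III. Method

### A. Correlation functions of pre-collision potentials

A product of Wilson lines has the standard average [15, 16]

$$\Big\langle\bigotimes_lV(x_l)\Big\rangle=\exp\Big[\tfrac12\sum_{l,l'}C_1(x_l-x_{l'})\,T_a^{(l)}T_a^{(l')}\Big].$$

In a product of matrices $V^{-1}(x)V(y)$ the indices at $t=0$ form a colour singlet. Replacing $W(t,x)$ by $W(t,x)-W(t,0)$ adds to the exponent only terms containing the total colour charge, which annihilates singlets. The matrices $V^{-1}(x)V(y)$ are bounded, so their distribution is unchanged, and so is that of $a_i$. From now on we take $W(t,0)=0$.

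We then have

$$V(x)=\sum_{k\ge0}\int_{t_1<\dots<t_k}\circ\, dW(t_1,x)\cdots\circ dW(t_k,x), \tag{8}$$

and any derivative of $V$ at $x=0$ is a finite sum of ordered integrals. We call each factor $d\,\partial^\gamma W(t,0)$ in such an integral a letter. Every letter carries at least one transverse derivative.

Three standard rules of stochastic calculus [17] give all averages exactly.

1. A product of ordered Stratonovich integrals is the sum over all interleavings of their letters.
2. An ordered Stratonovich integral is a sum of Itô integrals, in which disjoint pairs of adjacent letters are replaced in all possible ways by half their covariance.
3. Itô integrals with different numbers of letters are orthogonal.

By dimensional analysis $e_{2n}$ contains $2n+4$ transverse derivatives in total. It follows that $\mathcal E_{2n}$ is a polynomial in the $u_j$ and $v_j$ of weight $n+2$, where $u_j$ and $v_j$ have weight $j$. The field strength vanishes if either nucleus is absent, so every monomial contains both a $u$ and a $v$.

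Two consequences organize the calculation. Through third order in the charge densities, every term is linear in $\mu_1$ or in $\mu_2$. Through order τ⁴, the only monomial that is linear in neither is $u_1^2v_1^2$.

### B. Terms linear in one charge density

These terms follow from the known dilute-dense solution [15, 18]. Let $U_2$ be the adjoint Wilson line of the second nucleus, and gauge away $b_i$. The initial data become

$$A_i=U_2a_i,\qquad E=-(\partial_iU_2)a_i,\qquad B=-\epsilon_{ij}(\partial_jU_2)a_i .$$

The energy density is quadratic in the field strength, which vanishes at $a_i=0$. To first order in $\mu_1$ we may therefore put $a_i=\partial_iW(1,x)$ and linearize equation (1).

Define $\Gamma_n(r)=N[C_n(0)-C_n(r)]$, so that $\langle{\rm tr}\,U_2^T(x)U_2(y)\rangle=d\,e^{-\Gamma_2(x-y)}$. Using $\epsilon_{ij}\epsilon_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$ we find, at τ = 0,

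$$\frac{1}{2g^2}\big\langle E(x)\cdot E(y)+B(x)\cdot B(y)\big\rangle=-\mathcal N\,\nabla^2\Gamma_1\,\nabla^2e^{-\Gamma_2}. \tag{9}$$

In the linearized theory each Fourier mode of $E$ and $B$ is multiplied by $J_0(k\tau)$. Its contribution to the energy density, including the transverse fields, is multiplied by [9]

$$J_0^2(k\tau)+J_1^2(k\tau)=\frac4\pi\int_0^1dy\,\sqrt{1-y^2}\;J_0(2k\tau y). \tag{10}$$

The part of $\mathcal E$ linear in $\mu_1$ is therefore the average of (9) over separations $r=2\tau y$, with the weight in (10). The part linear in $\mu_2$ is obtained by exchanging the nuclei.

### C. The remaining term at fourth order

In this subsection $E$, $B$ and $D_i$ are taken at τ = 0. Write $A_i(s)=A_i+s\alpha_i+s^2\alpha_i^{(2)}+\dots$. Equation (1) gives

$$\alpha_i=-\epsilon_{ij}D_jB,\qquad \psi=E+\tfrac s2\Delta E+\dots,\qquad 4\alpha_i^{(2)}=-(H\alpha)_i-[E,D_iE],$$

where $H$ is the Hessian of $\frac12\int B^2$. Total derivatives have zero average, so

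$$\langle\alpha\cdot H\alpha\rangle=\big\langle(\Delta B)^2+\epsilon_{ij}B\cdot[D_iB,D_jB]\big\rangle,$$

$$-\langle\alpha_i\cdot[E,D_iE]\rangle=\big\langle\epsilon_{ij}B\cdot[D_iE,D_jE]+[B,E]^2\big\rangle .$$

The coefficient of $s$ in the average of (4) is $\frac12\langle\alpha\cdot H\alpha+(\Delta E)^2-\alpha_i\cdot[E,D_iE]\rangle$. With $P=E+iB$ this gives

$$64g^2\mathcal E_4=\big\langle|\Delta P|^2+\mathcal T+[B,E]^2\big\rangle,\qquad \mathcal T=\epsilon_{ij}B\cdot[D_iP,D_j\bar P]. \tag{11}$$

For any transverse vector let $X_\pm=X_1\mp iX_2$. Then $P=[a_+,b_-]$ and $D_\pm D_\mp=\Delta\pm i[B,\cdot\,]$. Two integrations by parts give

$$\langle|D_\pm^2P|^2\rangle=\langle|D_\mp D_\pm P|^2\rangle\pm2i\langle B\cdot[D_\pm P,D_\mp\bar P]\rangle .$$

Adding the two signs expresses $\langle\mathcal T\rangle$ through squares, and (11) becomes

$$64g^2\mathcal E_4=\big\langle\tfrac32|\Delta P|^2-\tfrac14|D_+^2P|^2-\tfrac14|D_-^2P|^2+\tfrac32[B,E]^2\big\rangle. \tag{12}$$

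Appendix A calculates the $u_1^2v_1^2$ terms of these averages. In units of $\omega=d\,u_1^2v_1^2/(16N)$ they are

$$\langle|\Delta P|^2\rangle\to202,\qquad\langle|D_\pm^2P|^2\rangle\to144,\qquad\langle[B,E]^2\rangle\to6. \tag{13}$$

The right side of (12) contains $240\,\omega$, so $\mathcal E_4$ contains $\frac{15}{32}\mathcal N u_1^2v_1^2$.

## IV. Results and discussion

### A. Analytic results

We add the two dilute-dense contributions and subtract their common part. This defines

$$\Phi(r)=-\nabla^2\Gamma_1\nabla^2e^{-\Gamma_2}-\nabla^2\Gamma_2\nabla^2e^{-\Gamma_1}-\nabla^2\Gamma_1\nabla^2\Gamma_2 . \tag{14}$$

The energy density is

$$\boxed{\ \frac{\mathcal E(\tau)}{\mathcal N}=\frac4\pi\int_0^1dy\,\sqrt{1-y^2}\;\Phi(2\tau y)+\frac{15}{32}u_1^2v_1^2\,\tau^4+O(\tau^6).\ } \tag{15}$$

Every omitted Taylor coefficient is divisible by $\mu_1^2\mu_2^2$. The integral is an entire function of τ. It contains the terms of order $\mu_1\mu_2^k$ and $\mu_1^k\mu_2$ for all $k$, with their full dependence on $\Lambda\tau$.

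To expand it we use $\Gamma_1=-\sum_{j\ge1}u_j(-r^2/4)^j/j!^2$, and obtain

$$\begin{aligned}
\mathcal E_0&=\mathcal N u_1v_1,\\
\mathcal E_2&=-\frac{\mathcal N}4\big[u_1v_2+u_2v_1+2u_1v_1(u_1+v_1)\big],\\
\mathcal E_4&=\frac{\mathcal N}{32}\big[u_1v_3+4u_2v_2+u_3v_1+8(u_1^2v_2+u_2v_1^2)\\
&\qquad\quad+9u_1v_1(u_2+v_2)+3u_1v_1(2u_1+v_1)(u_1+2v_1)\big].
\end{aligned}\tag{16}$$

These expressions hold for all $N$, $\Lambda$, $m$, $\mu_1$ and $\mu_2$.

By equation (5), the coefficients of $p_L$ and $p_T$ are $-(2n+1)\mathcal E_{2n}$ and $(n+1)\mathcal E_{2n}$. This also proves, at every order, the relation between coefficients that was observed through eighth order in equation (13) of Ref. [7].

### B. Removing the ultraviolet regulator

The Taylor coefficients diverge as $\Lambda\to\infty$, but the integral in (15) does not. For $r\le2\tau$ the function $\nabla^2\Gamma_n$ is bounded by a multiple of $1+|\ln(mr)|$, uniformly in Λ. The functions $\Gamma_n$ and $\nabla\Gamma_n$ converge uniformly. We can therefore take the limit under the integral.

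For equal nuclei the limit is $\Gamma=\kappa[1-mrK_1(mr)]/m^2$, with $\kappa=Ng^4\mu/4\pi$. Define $\ell(r)=\ln(4/m^2r^2)-2\gamma_E$. For $mr\ll1$,

$$\Phi=\kappa^2(\ell-1)^2-\tfrac12\kappa^3r^2(\ell-1)(2\ell^2-1)+O(\kappa^4).$$

The average of $(2y)^{2z}$ with the weight (10) is $(2z)!/[z!\,(z+1)!]$. Differentiating at $z=0$ and $z=1$, and writing $L=\ell(\tau)$, gives

$$\frac{\mathcal E}{\mathcal N}=\kappa^2\Big[L^2+\frac{\pi^2}3+1\Big]-\kappa^3\tau^2\Big[L^3-\frac52L^2+(\pi^2-7)L+12\zeta(3)-\frac{5\pi^2}6-\frac{13}2\Big]+\dots \tag{17}$$

Terms of order $\kappa^4$ and relative corrections of order $m^2\tau^2$ are omitted. The first term is the known double logarithm of the weak field limit [9, 12]. The second is the complete first nonlinear correction to it.

### C. Accuracy of the Glasma Graph approximation

We take $N=3$, $\mu_1=\mu_2=\mu$ and $m\ll\Lambda$, and write $Q_s^2=g^4\mu$ and $\mathcal L=\ln(\Lambda/m)-\frac12$. Both equation (16) and the formulas printed in Ref. [5] have $\mathcal E_0=3g^6\mu^2\mathcal L^2/\pi^2$, and both take the form

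$$\frac{\mathcal E}{\mathcal E_0}=1-\Big[\frac{\Lambda^2}{4\mathcal L}+k_1\frac{Q_s^2\mathcal L}{\pi}\Big]\tau^2+\Big[\frac{\Lambda^4(\mathcal L+2)}{64\mathcal L^2}+k_2\frac{Q_s^2\Lambda^2}{\pi}+k_3\frac{Q_s^4\mathcal L^2}{\pi^2}\Big]\tau^4+\dots \tag{18}$$

The weak field terms agree, which checks our normalization. None of the nonlinear terms agree:

| | $k_1$ | $k_2$ | $k_3$ |
|---|---|---|---|
| exact | 3/2 | 51/64 | 243/128 |
| Ref. [5] | 3 | 183/128 | 13767/2048 |

The printed coefficients were obtained from a form of $B$ that retains the field strength of each separate nucleus. As noted in Ref. [5], this quantity vanishes identically but its Glasma Graph correlators do not. The exact average has no such ambiguity.

The usual parameters $\Lambda=Q_s=2$ GeV and $m=0.2$ GeV give $u_1=3.46\ {\rm GeV}^2$, $u_2=3.50\ {\rm GeV}^4$ and $u_3=7.35\ {\rm GeV}^6$. With $\tilde\tau=Q_s\tau$, equation (16) becomes

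$$\mathcal E/\mathcal E_0=1-0.99\,\tilde\tau^2+0.88\,\tilde\tau^4+O(\tilde\tau^6). \tag{19}$$

The eighth order series listed in Ref. [7] begins $1-1.86\,\tilde\tau^2+2.67\,\tilde\tau^4$. As an approximation to the MV model it therefore has an error of order τ², which higher orders and extrapolation cannot remove.

### D. Convergence of the proper time expansion

Define $Q^2=u_1+v_1$ and $R_M=\Lambda+Q\sqrt{1+M/N}$. The following bound is proved in Appendix B.

**Theorem 1.** *There is a numerical constant $K$, independent of all parameters including $N$, such that for every $\tau\ge0$ and $M\ge1$*

$$\Big|\mathcal E(\tau)-\sum_{n<M}\mathcal E_{2n}\tau^{2n}\Big|\le\mathcal N\,(KR_M)^{2M+4}\,\tau^{2M}. \tag{20}$$

*In addition, $\langle e_{2n}^2\rangle^{1/2}\le\mathcal N(KR_n)^{2n+4}$ for all $n$. The same bounds hold for the pressures.*

The series is therefore asymptotic to the true average, which justifies the error terms in (15) and (19). Suppose that $6K(\Lambda+Q)\tau\le1$, and let $M$ be the integer part of $N/(6KQ\tau)^2$. Then $KR_M\tau\le1/3$ and the error is at most $\mathcal N\tau^{-4}3^{-2M-4}$, which is exponentially small in $N/(Q\tau)^2$.

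Next we let $N\to\infty$ with $Ng^4\mu_1$ and $Ng^4\mu_2$ fixed. By the Fierz identity each $\mathcal E_{2n}/\mathcal N$ is a rational function of $N$. It is bounded by Theorem 1, so it has a limit. Taking first $N\to\infty$ and then $M\to\infty$ in (20) gives the following result.

**Corollary.** *For $\tau<1/[K(\Lambda+Q)]$ the large $N$ limit of $\mathcal E(\tau)/\mathcal N$ exists, and the large $N$ series converges to it.*

At finite $N$ the factorial growth allowed by Theorem 1 does occur in the root mean square. The proof is in Appendix C.

**Theorem 2.** *Let $\mu_1,\mu_2>0$ and $\lambda^2=u_1v_1/[2N(u_1+v_1)]$. At any transverse position,*

$$\langle e_{2n}^2\rangle^{1/2}\ge\frac{\sqrt{(2n+4)!}\;\lambda^{2n+4}}{2g^2\,8^n}, \tag{21}$$

*and for every $\tau>0$*

$${\rm Prob}\Big(\sum_ne_{2n}\tau^{2n}\text{ diverges}\Big)\ge{\rm erfc}\Big(\frac4{\lambda\tau}\Big)>0. \tag{22}$$

The two theorems together show that $\langle e_{2n}^2\rangle^{1/2}$ grows like $n!$, up to a factor exponential in $n$. In particular, the double series for $\langle e(\tau)e(\tau')\rangle$ has zero radius of convergence, because $\langle e_{2n}^2\rangle$ is the coefficient of $(\tau\tau')^{2n}$.

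The MV ensemble is ergodic under translations, since it is Gaussian and its spectrum has no atoms. Equation (22) therefore implies that in almost every collision, however small τ is, the series diverges on a positive fraction of the transverse plane.

The mechanism is similar to the large field origin of divergence in perturbation theory, where planar series are also better behaved [19]. A rare strong field has a singularity at a small imaginary time, and a Gaussian distribution allows arbitrarily strong fields.

## V. Conclusions

We have calculated the energy-momentum tensor of the homogeneous glasma without the Glasma Graph approximation. Equation (15) is complete through order τ⁴. It also includes the first nonlinear correction to all orders in τ, and that correction stays finite when the ultraviolet regulator is removed. We have proved that the near field expansion is asymptotic and that it converges at large $N_c$. At finite $N_c$ it diverges in mean square.

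Several questions remain. The rules of section III A give a finite calculation at each order, but we have not evaluated the terms divisible by $\mu_1^2\mu_2^2$ beyond τ⁴. We have not treated non-uniform nuclei. The constant $K$ has not been optimized, so (20) is not a numerical error bar. Finally, Theorem 2 does not exclude cancellations in the mean values $\mathcal E_{2n}$. We expect their series to diverge at finite $N_c$, but we have not proved this.

## Appendix A: The mixed fourth order term

The monomial $u_1^2v_1^2$ involves only letters with one derivative. We can therefore set $W=x_iW_i(t)$, where each component of $W_i$ has variance $\sigma_1^2=u_1/2N$ per unit $t$. Similarly $\sigma_2^2=v_1/2N$. All averages below are in units of $\omega=\sigma_1^4\sigma_2^4N^3d$.

Let $\mathcal A_{k\dots l}=U_1^{-1}\partial_k\cdots\partial_lU_1$, and define $\mathcal B_{k\dots l}$ in the same way from $U_2$. At the origin $\mathcal A_{k\dots l}$ is the ordered integral of ${\rm ad}\,dW_k\cdots{\rm ad}\,dW_l$, summed over permutations of the indices. Also $\partial_la_i=\int_{t<t'}[dW_i(t),dW_l(t')]$.

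From $P=\mathcal A_+b_-=-\mathcal B_-a_+$ we obtain $D_kP=\mathcal A_{k+}b_--\mathcal B_{k-}a_+$, and then

$$D_lD_kP=\mathcal A_{lk+}b_--\mathcal B_{lk-}a_++Z_{lk},$$

$$Z_{lk}=\mathcal A_{k+}\partial_lb_-+\mathcal B_l\mathcal A_{k+}b_--\mathcal B_{k-}\partial_la_+-\mathcal A_l\mathcal B_{k-}a_+ .$$

The required terms come from $|Z|^2$ and from the interference of the first two terms of $D_lD_kP$.

### 1. Interference

Only the one-letter parts of $\mathcal A_{lk+}$ and $\mathcal B_{lk-}$ contribute. Contracting adjacent letters gives

$$\mathcal A_{kk+}\to-4N\sigma_1^2\mathcal A_+,\qquad \mathcal B_{kk-}\to-4N\sigma_2^2\mathcal B_- ,$$

while $\mathcal A_{+++}$ and $\mathcal B_{---}$ have no contractions. We also have $\langle|P|^2\rangle=4\sigma_1^2\sigma_2^2Nd$. The interference is thus $2\cdot4\cdot4\cdot4=128$ in $|\Delta P|^2$, and zero in $|D_\pm^2P|^2$.

### 2. Colour algebra

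The quantity $Z$ has two ordered letters $x,y$ from the first nucleus and two ordered letters $p,q$ from the second. A string such as $xpyq$ denotes $[x,[p,[y,q]]]$. A letter used as a subscript denotes its transverse index. With $\nu=(1,-i)$, the integrand of $Z_{lk}$ is

$$(\nu_x\delta_{ky}+\delta_{kx}\nu_y)(\bar\nu_p\delta_{lq}Y_1+\delta_{lp}\bar\nu_qY_1')+(\bar\nu_p\delta_{kq}+\delta_{kp}\bar\nu_q)(\nu_x\delta_{ly}Y_2+\delta_{lx}\nu_yY_2').$$

Put $z_1=xpyq$, $z_2=pxyq$, $z_3=pyxq$ and $z_4=ypxq$. The Jacobi identity gives

$$\begin{aligned}
Y_1&=xypq+qxyp=z_1-z_3+z_4,& Y_1'&=pxyq=z_2,\\
Y_2&=-pqxy-ypqx=z_2-z_3+z_4,& Y_2'&=-xpqy=z_1 .
\end{aligned}$$

In the adjoint representation $T_aT_a=-N$, $T_aT_bT_a=-\frac N2T_b$ and ${\rm tr}\,T_aT_bT_cT_aT_bT_c=0$. Summed over colours, $z_j\cdot z_k$ is therefore $N^3d$ times $1,\frac12,\frac14,0$ for $|j-k|=0,1,2,3$.

Define $\Theta=Y_1+Y_1'=Y_2+Y_2'$ and $\theta_j=Y_j-Y_j'$. In units of $N^3d$,

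$$\Theta^2=3,\qquad \theta_1^2=\theta_2^2=2 .$$

Contracting the colours of $x$ and $y$ sends $\Theta\to-N[p,q]$ and $\theta_1\to N[p,q]$. Contracting $p$ and $q$ sends $\Theta\to N[x,y]$. Contracting both pairs gives zero. Each contraction carries a factor ½, and so does the norm of each two-letter Itô integral.

### 3. The three averages

The integrand of $Z_{kk}$ contains four tensors,

$$\nu_x\bar\nu_p\delta_{yq},\qquad\nu_x\bar\nu_q\delta_{yp},\qquad\nu_y\bar\nu_p\delta_{xq},\qquad\nu_y\bar\nu_q\delta_{xp}.$$

Their colour factors are $\Theta\pm\frac12\theta_1\pm\frac12\theta_2$, with all four choices of sign. Each tensor has squared norm 8, and any two have overlap 4. The four-letter part is

$$\tfrac14\cdot4\,\big[(4\Theta^2+\theta_1^2+\theta_2^2)+16\Theta^2\big]=64 .$$

Contracting $x$ with $y$ leaves $-\frac N2(\bar\nu_p\nu_q+3\nu_p\bar\nu_q)[p,q]$, which contributes $\frac14\cdot4\cdot10\cdot\frac12=5$. Exchanging the nuclei together with $\nu\leftrightarrow\bar\nu$ shows that contracting $p$ with $q$ also gives 5. The total for $|\Delta P|^2$ is $128+64+5+5=202$.

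The integrand of $Z_{++}$ is

$$\nu_x\nu_y\big[\bar\nu_p\nu_q(2\Theta+\theta_1)+\nu_p\bar\nu_q(2\Theta-\theta_1)\big].$$

The two tensors are orthogonal and have squared norm 16. The four-letter part is $\frac14\cdot16\,(8\Theta^2+2\theta_1^2)=112$. Contracting $x$ with $y$ gives zero. Contracting $p$ with $q$ leaves $4N\nu_x\nu_y[x,y]$, which contributes $16\cdot4\cdot\frac12=32$. The total for $|D_+^2P|^2$ is 144, and $|D_-^2P|^2$ is the same by the exchange symmetry.

Finally, $[B,E]^2=\frac14|[P,\bar P]|^2$ involves only the Gaussian variables $a_i(0)$ and $b_i(0)$. Each contraction of a $+$ component with a $-$ component gives $2\sigma_1^2$ or $2\sigma_2^2$. The four Wick pairings have colour weights $1,\frac14,\frac14,0$. The result is $\frac14\cdot16\cdot\frac32=6$, which completes equation (13).

## Appendix B: Proof of Theorem 1

Here $\|\cdot\|$ is the matrix operator norm. The symbols $K$ and $c$ denote numerical constants, and $K$ may change from line to line. Let $R$ be the smallest number such that

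$$\|\partial^\gamma a_i(0)\|,\ \|\partial^\gamma b_i(0)\|\le\gamma!\,R^{|\gamma|+1}\quad\text{for all multi-indices }\gamma .$$

### 1. A single event

Rescale so that $R=1$. In the variable τ the left sides of (1) are $(\partial_\tau^2+\tau^{-1}\partial_\tau)A_i$ and $(\partial_\tau^2+3\tau^{-1}\partial_\tau)\psi$. In the recursion for the Taylor coefficients, the singular terms increase the divisor $(j+1)(j+2)$ to $(j+2)^2$ and $(j+2)(j+4)$, respectively.

We obtain a majorant by dropping these terms, making all signs positive, and replacing each commutator by twice a product. This is a Cauchy-Kovalevskaya problem for scalar functions. Neither the problem nor its majorant data depend on $N$, and it has a convergent solution.

Restoring $R$, the fields are analytic for $|\tau|,|x_i|\le4c/R$. They agree with the global solution in the corresponding domain of dependence. Since $|X\cdot Y|\le2N\|X\|\|Y\|$, we have $|e|\le K\mathcal NR^4$ in this complex region. For $|x|,\tau\le c/R$, Cauchy's estimates give

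$$|e_{2n}|\le K\mathcal NR^4(R/c)^{2n},\qquad\Big|e-\sum_{n<M}e_{2n}\tau^{2n}\Big|\le K\mathcal NR^4(R\tau/c)^{2M}. \tag{B1}$$

### 2. Moments of R

Because the spectrum is cut off, $W$ and $V$ extend to entire functions of the transverse position $z$. Take $|z_1|=|z_2|=\rho\le1/\Lambda$. From $|e^w-1|\le|w|e^{|w|}$, each colour component of $W(1,z)$ has mean square $\vartheta\le34\,u_1\rho^2/N$.

Let $\varphi=\varphi_0V$, where $\varphi_0$ is a fixed unit row vector. By Itô's formula, $|\varphi|^2$ has drift at most $N\vartheta|\varphi|^2$ and quadratic variation at most $2\vartheta|\varphi|^4$ per unit $t$. Hence, for $p\ge2$,

$$\langle|\varphi|^p\rangle\le e^{\vartheta p(N+p)/2}.$$

The unit sphere of $\mathbb C^N$ has a ½-net with at most $5^{2N}$ points, and $\|V\|$ is at most twice the largest value of $|\varphi_0V|$ on the net [20]. Therefore

$$\langle\|V(z)\|^p\rangle\le2^p\,5^{2N}\exp\big[17u_1\rho^2p(1+p/N)\big].$$

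For $p\ge N$ and $\rho=1/R_p$ the right side is at most $K^p$. The same argument applies to $V^{-1}$ and to the second nucleus.

Let $S\ge1$ be the sum of these four norms, averaged over the torus $|z_1|=|z_2|=\rho$. Minkowski's inequality gives $\langle S^p\rangle\le K^p$. Cauchy's formula gives $\|\partial^\gamma V^{\pm1}(0)\|\le\gamma!\,S\rho^{-|\gamma|}$, and the Leibniz rule then gives $R\le3S^2/\rho$. Choosing $p=N+2q$ and using Hölder's inequality, we obtain

$$\langle R^q\rangle\le(KR_q)^q,\qquad q\ge1 . \tag{B2}$$

Equations (B1) and (B2) prove the bound on $\langle e_{2n}^2\rangle$.

### 3. The average

By translation invariance we may replace $e$ and $e_{2n}$ by their means over the disc $|x|\le\tau$, which we denote with a bar. Events with $R\tau\le c$ contribute at most the right side of (20), by (B1) and (B2).

For the other events we use equation (4). In the variable τ it has the form $\partial_\tau e+\partial_ij_i\le0$ with $|j|\le e$. Integrating over a backward light-cone gives

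$$\bar e(\tau)\le\frac1{\pi\tau^2}\int_{|x|\le2\tau}d^2x\;e_0(x).$$

Hence $\langle\bar e(\tau)^2\rangle^{1/2}\le4\langle e_0^2\rangle^{1/2}$. We also have $\langle\bar e_{2n}^2\rangle\le\langle e_{2n}^2\rangle$.

The indicator function of $R\tau>c$ is at most $(R\tau/c)^{2(M-n)}$ for each $0\le n<M$. By the Cauchy-Schwarz inequality, the contribution of these events to the remainder is at most

$$5\sum_{n<M}\tau^{2n}\,\langle e_{2n}^2\rangle^{1/2}\,\big\langle(R\tau/c)^{4(M-n)}\big\rangle^{1/2}\le\mathcal N(KR_M)^{2M+4}\tau^{2M}.$$

The last step uses (B2) and $R_{4M+8}\le\sqrt5\,R_M$. This proves (20). The local pressures are also quadratic in the field strength and are bounded in modulus by $e$, so the same proof applies to them. ∎

## Appendix C: Proof of Theorem 2

Choose generators $T_1,T_2,T_3$ that span an su(2) subalgebra with $[T_1,T_2]=T_3$. In terms of colour components at $t=1$ and $x=0$, define

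$$\xi=\lambda\big(\sigma_1^{-2}\,\partial_1W_{a=1}+\sigma_2^{-2}\,\partial_2\widetilde W_{a=2}\big).$$

Since $\lambda^{-2}=\sigma_1^{-2}+\sigma_2^{-2}$, this is a standard normal variable. Gaussian regression gives

$$W=W_\perp+\xi t\,[\lambda x_1+O(x^3)]\,T_1,\qquad\widetilde W=\widetilde W_\perp+\xi t\,[\lambda x_2+O(x^3)]\,T_2,$$

where the pair $(W_\perp,\widetilde W_\perp)$ is independent of ξ.

We hold this pair fixed. By section III A, $e_{2n}(0)$ is a polynomial in ξ of degree at most $2n+4$. The highest power arises only when every letter carries one derivative and is taken from the term proportional to ξ. Its coefficient $h_n$ is therefore not random. It is the value of $e_{2n}$ for the constant potentials $a=(\lambda T_1,0)$ and $b=(0,\lambda T_2)$.

For these data $\psi=0$, $A_1=fT_1$ and $A_2=fT_2$, with $(sf')'=-f^3$. Set $\lambda=1$ and write $f=\sum_n(-1)^nf_ns^n$. Then $f_0=1$ and

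$$(n+1)^2f_{n+1}=\sum_{i+j+k=n}f_if_jf_k .$$

The sum has $(n+1)(n+2)/2$ positive terms, so $f_n\ge2^{-n}$ by induction.

Equation (4) reduces to $g^2e'=-f'^2$. The coefficient of $s^{n-1}$ in $f'^2$ is a sum of $n$ terms of the same sign, each of modulus at least $2^{-n-1}$. Restoring λ and τ gives

$$|h_n|\ge\frac{\lambda^{2n+4}}{2g^2\,8^n}, \tag{C1}$$

which also holds for $n=0$.

Expansion in Hermite polynomials shows that a monic polynomial of degree $D$ in ξ has mean square at least $D!$. Together with (C1) this proves (21).

For (22) we use Pólya's inequality [21]. It states that the set of real ξ on which a monic real polynomial of degree $D$ has modulus at most $y$ has Lebesgue measure at most $4y^{1/D}$.

Let $G_j$ be the set of ξ for which $|e_{2n}|\tau^{2n}\le j$ for all $n$. Applying the inequality and letting $n\to\infty$ gives

$$|G_j|\le\liminf_{n\to\infty}\,4\Big(\frac{j}{|h_n|\tau^{2n}}\Big)^{1/(2n+4)}\le\frac{8\sqrt2}{\lambda\tau}.$$

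The sets $G_j$ increase with $j$, so their union obeys the same bound. This union contains every ξ for which the series converges.

Among sets of given length, the centred interval has the largest Gaussian probability. The conditional probability of divergence is therefore at least

$${\rm Prob}\Big(|\xi|>\frac{4\sqrt2}{\lambda\tau}\Big)={\rm erfc}\Big(\frac4{\lambda\tau}\Big).$$

Averaging over $W_\perp$ and $\widetilde W_\perp$ proves (22). ∎

## References

[1] L. McLerran and R. Venugopalan, Phys. Rev. D **49**, 2233 (1994).

[2] A. Kovner, L. McLerran and H. Weigert, Phys. Rev. D **52**, 3809 and 6231 (1995).

[3] R. J. Fries, J. I. Kapusta and Y. Li, arXiv:nucl-th/0604054.

[4] G. Chen, R. J. Fries, J. I. Kapusta and Y. Li, arXiv:1507.03524.

[5] M. E. Carrington, A. Czajka and St. Mrówczyński, arXiv:2012.03042.

[6] M. E. Carrington, W. N. Cowie, B. T. Friesen, St. Mrówczyński and D. Pickering, Phys. Rev. C **108**, 054903 (2023).

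[7] M. E. Carrington, B. T. Friesen, D. Pickering, S. Sangster and K. Soopramania, arXiv:2510.06390.

[8] J. L. Albacete, P. Guerrero-Rodríguez and C. Marquet, arXiv:1808.00795.

[9] T. Lappi, arXiv:hep-ph/0606207; H. Fujii, K. Fukushima and Y. Hidaka, arXiv:0811.0437.

[10] M. Li and J. I. Kapusta, Phys. Rev. C **94**, 024908 (2016).

[11] P. Guerrero-Rodríguez and T. Lappi, arXiv:2102.09993.

[12] S. Robicheaux and R. J. Fries, arXiv:2607.25137.

[13] D. M. Eardley and V. Moncrief, Commun. Math. Phys. **83**, 171 and 193 (1982).

[14] P. T. Chruściel and J. Shatah, Asian J. Math. **1**, 530 (1997).

[15] J.-P. Blaizot, F. Gelis and R. Venugopalan, Nucl. Phys. A **743**, 13 and 57 (2004).

[16] K. Fukushima and Y. Hidaka, JHEP **06** (2007) 040.

[17] P. E. Kloeden and E. Platen, *Numerical Solution of Stochastic Differential Equations* (Springer, 1992), chapter 5.

[18] A. Dumitru and L. McLerran, Nucl. Phys. A **700**, 492 (2002).

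[19] G. 't Hooft, Commun. Math. Phys. **86**, 449 (1982).

[20] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), chapter 4.

[21] G. Pólya, Sitzungsber. Preuss. Akad. Wiss. (1928) 228.
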